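\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Total multivariate Alexander quandles and the\\ modules in a link module sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Traldi proved that the module sequence of a link determines its total multivariate Alexander quandle. We determine exactly when two such quandles are isomorphic. We also construct infinitely many three-component links that share both an Alexander module and an Alexander invariant, but have pairwise non-isomorphic total quandles, and hence inequivalent module sequences. This answers a question of Traldi. No such examples exist with fewer components.
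\end{abstract}

\section{Introduction}

Let $L=K_1\cup\dots\cup K_\mu$ be a tame, oriented link in $\mathbb S^3$. Let $H$ be the free abelian multiplicative group on $t_1,\dots,t_\mu$, whose elements we call monomials, and let $\Lambda_\mu=\ZZ H$. The augmentation $\epsilon:\Lambda_\mu\to\ZZ$ sends each $t_i$ to $1$, and its kernel is $I_\mu$. We drop the subscript $\mu$ when it is understood. A bar denotes the involution $t_i\mapsto t_i^{-1}$.

The \emph{Alexander module} $M_A(L)$ is the $\Lambda$-module generated by the arcs of a diagram of $L$, with a relation
\begin{equation}\label{cross}
a_3=(1-t_{\kappa(a_2)})a_1+t_{\kappa(a_1)}a_2
\end{equation}
for each crossing. Here $a_1$ is the overpassing arc, $a_2$ and $a_3$ lie to its right and left, and $\kappa(a)$ is the index of the component containing $a$. The formula $\phi_L(a)=t_{\kappa(a)}-1$ defines the epimorphism in Crowell's \emph{link module sequence} \cite{C}
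\[
0\to B(L)\to M_A(L)\xrightarrow{\phi_L}I\to0 .
\]
The kernel $B(L)$ is the \emph{Alexander invariant}. The Alexander polynomial $\Delta_L$ is the greatest common divisor of the zeroth elementary ideal of $B(L)$, so $\Delta_L\neq0$ precisely when $B(L)$ is a torsion module.

\begin{definition}
Let $L$ and $L'$ have $\mu$ components. Their link module sequences are \emph{semilinearly equivalent} if there are an automorphism $\sigma$ of $H$, extended linearly to $\Lambda$, and an additive bijection $F:M_A(L)\to M_A(L')$ with $F(\lambda x)=\sigma(\lambda)F(x)$ and $\phi_{L'}F=\sigma\phi_L$. They are \emph{equivalent} if $\sigma$ can be taken to be the identity.
\end{definition}

Traldi \cite{T1} associated two quandles with the sequence.

\begin{definition}
The \emph{total multivariate Alexander quandle} $U(L)$ is the set of $x\in M_A(L)$ for which $\phi_L(x)+1$ is a unit, with the operation
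\[
x\triangleright y=(\phi_L(y)+1)x-\phi_L(x)y .
\]
Its subquandle generated by the arcs is the \emph{fundamental multivariate Alexander quandle} $Q_A(L)$.
\end{definition}

Let $G=\pi_1(\mathbb S^3-L)$, let $\Gamma(L)=G/[[G,G],[G,G]]$ be its largest metabelian quotient, and let $Z(L)$ be the center of $\Gamma(L)$. Traldi \cite{T6} identified $Q_A(L)$ with the image in $\Gamma(L)$ of the fundamental quandle $Q(L)$. The corresponding description of $U(L)$ is essentially a restatement of Crowell's correspondence between group and module sequences \cite{C}.

\begin{proposition}\label{group}
The quandle $U(L)$ is isomorphic to $\Gamma(L)$ with the operation $x\triangleright y=yxy^{-1}$. Moreover, $\Gamma(L)\cong\Gamma(L')$ if and only if the link module sequences of $L$ and $L'$ are semilinearly equivalent.
\end{proposition}

Conjugation alone need not determine a group. Indeed, Maassarani \cite{Ma} found finite groups with isomorphic conjugation quandles that are not even isoclinic. For the groups $\Gamma(L)$, we will see that information is lost only in the following restricted situation.

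\begin{definition}
A link $L$ is \emph{exceptional} if $Z(L)$ is not contained in the commutator subgroup of $\Gamma(L)$.
\end{definition}

\begin{proposition}\label{exc}
If $L$ is exceptional, then $\Delta_L$ divides a power of $h-1$ for some monomial $h\ne1$, and $Z(L)$ meets the commutator subgroup trivially. If in addition $\Gamma(L)$ is not abelian, then $Z(L)$ is infinite cyclic.
\end{proposition}

Our main theorem extends the main theorem of \cite{T1}, whose numbering of conditions 1--4 we retain.

\begin{theorem}\label{main}
For links $L$ and $L'$, consider these six conditions.
\begin{enumerate}
\item $Q(L)\cong Q(L')$.
\item $Q_A(L)\cong Q_A(L')$.
\item For some indexing of the components, the link module sequences are equivalent.
\item $U(L)\cong U(L')$.
\item Either the link module sequences are semilinearly equivalent, or both links are exceptional and $\Gamma(L)/Z(L)\cong\Gamma(L')/Z(L')$.
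\item The links have the same number $\mu$ of components and, for some indexing, both $M_A(L)\cong M_A(L')$ and $B(L)\cong B(L')$.
\end{enumerate}
Then $1\implies2\implies3\implies4$ and $3\implies6$, and the following hold.
\begin{enumerate}[(a)]
\item Conditions 4 and 5 are equivalent.
\item If $\mu\le2$ or $\Delta_L\neq0$, then conditions 3 and 6 are equivalent.
\item For $\mu=3$, condition 6 implies neither 3 nor 4. In fact there are infinitely many three-component links with isomorphic Alexander modules, isomorphic Alexander invariants, and pairwise non-isomorphic total multivariate Alexander quandles.
\end{enumerate}
\end{theorem}

The implications $1\implies2\implies3\implies4$ are Traldi's theorem \cite{T1}, and $3\implies6$ is immediate. Traldi also showed that the converses of his three implications are false \cite{T1,T3}. His counterexample to $4\implies3$ comes from a semilinear equivalence. Part (a) shows that, apart from exceptional links, all counterexamples do.

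\begin{corollary}\label{cor}
Suppose $\Delta_L$ divides no power of $h-1$ for any monomial $h\neq1$; this includes the case $\Delta_L=0$. Then for every link $L'$, $U(L)\cong U(L')$ if and only if $\Gamma(L)\cong\Gamma(L')$. With no assumption on $\Delta_L$, the quandle $U(L)$ determines the number of components of $L$ unless $\Gamma(L)$ is abelian.
\end{corollary}

Traldi asked whether links with isomorphic Alexander modules can have inequivalent sequences \cite[Sec.~8]{T1}. In \cite[Sec.~1]{T3} he noted that he knew no examples showing the sequence to be more sensitive than either one of its modules. By part (c), it is more sensitive than both together. Part (b) is elementary and may be familiar to specialists; it shows that the number of components in (c) is the least possible. For the Alexander module alone, the question has the following answer for every $\mu\geq 2$.

\begin{theorem}\label{allmu}
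For every $\mu\ge2$ there are infinitely many $\mu$-component links with isomorphic Alexander modules and pairwise inequivalent link module sequences. For $\mu=2$ they can be chosen to have pairwise non-isomorphic Alexander invariants.
\end{theorem}

Sec.~\ref{secgroup} contains the proofs of Propositions \ref{group} and \ref{exc}. In Sec.~\ref{secsurg} we realize certain module presentations by links, and in Sec.~\ref{secthree} we use them to build the examples for (c). Theorem \ref{main} and Corollary \ref{cor} are proven in Sec.~\ref{secproof}. Sec.~\ref{seccoun} shows that the exceptional alternative in condition 5 is needed even for knots. Theorem \ref{allmu} is proven in Sec.~\ref{secall}, and some remaining questions appear in Sec.~\ref{secconc}.

\section{Propositions \ref{group} and \ref{exc}}\label{secgroup}

We use the following standard facts \cite{C}, \cite[Chap.~4]{H}. The group $G$ is generated by the arcs, with Wirtinger relations $a_3=a_1a_2a_1^{-1}$. Let $\pi:G\to H$ be the abelianization map. If $X$ is the link exterior and $*$ a base point, then $M_A(L)=H_1(X,*;\Lambda)$. Lifting loops defines a map $\partial:G\to M_A(L)$ with
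\[
\partial a=a\text{ for each arc }a,\qquad \partial(gg')=\partial g+\pi(g)\partial g',\qquad \phi_L(\partial g)=\pi(g)-1 .
\]
It induces an isomorphism from the abelianization of $[G,G]$ onto $B(L)$. Also, $M_A(L)/IM_A(L)\cong H_1(X;\ZZ)\cong\ZZ^\mu$.

\begin{proof}[Proof of Proposition \ref{group}]
A unit of $\Lambda$ with augmentation $1$ is a monomial. The product $x*y=x+(\phi_L(x)+1)y$ therefore makes $U(L)$ a group, and $x\mapsto\phi_L(x)+1$ maps this group onto $H$ with kernel $B(L)$. The map $\partial$ induces a homomorphism $\Gamma(L)\to U(L)$ over the identity of $H$, taking the commutator subgroup isomorphically onto $B(L)$. So it is an isomorphism. Direct substitution gives $(x\triangleright y)*y=y*x$, which proves the first assertion. From now on we identify $\Gamma(L)$ with $U(L)$, so that $\pi(x)=\phi_L(x)+1$.

A semilinear equivalence restricts to an isomorphism of these groups. Conversely, an isomorphism $\Phi:\Gamma(L)\to\Gamma(L')$ induces an isomorphism $\sigma$ of abelianizations. At each crossing,
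\[
\Phi(a_3)=\Phi(a_2)\triangleright\Phi(a_1)=\sigma(1-t_{\kappa(a_2)})\Phi(a_1)+\sigma(t_{\kappa(a_1)})\Phi(a_2).
\]
Hence $a\mapsto\Phi(a)$ extends to a $\sigma$-semilinear map $F$ with $\phi_{L'}F=\sigma\phi_L$. As $F$ preserves $*$, it agrees with $\Phi$ on all of $U(L)$. The same construction applied to $\Phi^{-1}$ gives the inverse of $F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exc}]
Write $B=B(L)$ and $Z=Z(L)$. Conjugation by $x$ acts on $B$ as multiplication by $\pi(x)$, so $(h-1)B=0$ for every $h\in\pi(Z)$. Some such $h$ is not $1$, and a power of $h-1$ lies in the zeroth elementary ideal of $B$. This proves the assertion about $\Delta_L$, and shows that $M_A(L)$ has rank $1$.

Since one Wirtinger relation is redundant, $M_A(L)$ is the cokernel of a map $R:\Lambda^{n-1}\to\Lambda^n$. By the rank count, $R$ is injective. Suppose $p,q\in\Lambda$ are nonzero and have no common factor, and $pv=R(u)$, $qv=R(u')$. Then $qu=pu'$, so $u=pu_0$ for some $u_0$, and $v=R(u_0)$. Thus no nonzero element of $M_A(L)$ is annihilated by both $p$ and $q$.

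An element of $Z\cap B$ is annihilated by every $t_i-1$, so it is $0$ if $\mu\ge2$. If $\mu=1$ then $M_A(L)\cong B\oplus\Lambda$, so $B/IB=0$. Multiplication by $t_1-1$ is then a surjective endomorphism of the Noetherian module $B$, hence injective, and again $Z\cap B=0$.

Consequently $\pi$ embeds $Z$ in $H$. If $\pi(Z)$ contains multiplicatively independent monomials $h,h'$, then $h-1$ and $h'-1$ have no common factor and annihilate $B$. In that case $B=0$ and $\Gamma(L)$ is abelian.
\end{proof}

We record one more elementary fact for later use.

\begin{lemma}\label{ideal}
If $J$ is an ideal of $\Lambda$ with greatest common divisor $1$, then every linear map $J\to\Lambda$ is multiplication by an element of $\Lambda$. Every module automorphism of a nonzero ideal of $\Lambda$ is multiplication by a unit.
\end{lemma}
\begin{proof}
A linear map $J\to\Lambda$ is multiplication by a fraction, whose reduced denominator divides every element of $J$. The second assertion follows, since every nonzero ideal is isomorphic to one with greatest common divisor $1$.
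\end{proof}

\section{Surgery-based presentations of $M_A(L)$}\label{secsurg}

Realizing Hermitian matrices by surgery on an unknot or unlink is a method of Levine \cite{L}, developed for links by Bailey \cite{B}, Nakanishi \cite{N} and Platt \cite{P}. We need a version that keeps track of $\phi_L$, so we include a proof.

Let $\Lambda^\mu$ have basis $e_1,\dots,e_\mu$, and put $\phi(e_i)=t_i-1$. Call a square matrix $A$ over $\Lambda$ \emph{admissible} if $A=\bar A^{T}$ and, after its indices are reordered, $\epsilon(A)$ is a block sum of copies of $(1)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

\begin{proposition}\label{real}
Let $\beta=\sum\beta_ie_i\in\ker\phi$, and let $\fa$ be the ideal generated by the elements $(t_i-1)\bar\beta_i$. There is an element $\xi\in I$, equal to $0$ if $\beta=0$, with the following property. For every admissible $r\times r$ matrix $A$, there is a $\mu$-component link $L$ such that $M_A(L)$ has generators $e_1,\dots,e_\mu,m_1,\dots,m_r$ and defining relations $\fa m_1=0$ and $\ell_1=\dots=\ell_r=0$, where
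\begin{equation}\label{long}
\ell_1=\beta+\xi m_1+\sum_lA_{1l}m_l,\qquad \ell_k=\sum_lA_{kl}m_l\quad(k\ge2),
\end{equation}
and such that $\phi_L(e_i)=t_i-1$ and $\phi_L(m_k)=0$.
\end{proposition}

\begin{proof}
Consider an unlink $O=O_1\cup\dots\cup O_\mu$ together with a disjoint framed link $C=C_1\cup\dots\cup C_r$, where each $C_k$ has linking number $0$ with each $O_i$. Let $Y$ be the exterior of $O\cup C$. Define $\pi:\pi_1(Y)\to H$ by sending meridians of $O_i$ to $t_i$ and meridians of $C$ to $1$, and let $N=H_1(Y,*;\Lambda)$. This module is presented by the relations (\ref{cross}) with the variables of $C$ set equal to $1$, and it has maps $\partial$ and $\phi$ as in Sec.~\ref{secgroup}. A path from $*$ to $C_k$ determines a meridian and a framing longitude, and $\partial$ maps both into $\ker\phi$.

We say that $O\cup C$, with such base paths, \emph{has matrix $A$} if there is an isomorphism
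\[
N\cong(\Lambda^\mu\oplus\Lambda m_1\oplus\dots\oplus\Lambda m_r)/\fa m_1
\]
that respects $\phi$ and takes these meridians and longitudes to the elements $m_k$ and $\ell_k$ of (\ref{long}).

\smallskip
\emph{Step 1: for some $\xi$, there is an $O\cup C$ with matrix $0$.} Let $X$ be the exterior of $O$, so that $H_1(X,*;\Lambda)=\Lambda^\mu$. Choose a $0$-framed knot $C_1$ representing an element of the commutator subgroup of $\pi_1(X)$ whose image under $\partial$ is $\beta$. If $\beta=0$, choose a split unknot. Let $C_2,\dots,C_r$ be split $0$-framed unknots. These contribute free summands $\Lambda m_k$ and have $\ell_k=0$, so we may suppose $r=1$.

By excision, $H_1(X,Y;\Lambda)=0$ and $H_2(X,Y;\Lambda)$ is free on a meridian disc of $C_1$. There is therefore an exact sequence
\[
H_2(X;\Lambda)\to\Lambda\to N\to\Lambda^\mu\to0,
\]
in which $1\in\Lambda$ maps to the meridian $m_1$. Enclose the $O_i$ in disjoint balls that miss $*$, with boundary spheres $S_i$. The lifts of these spheres cut the universal abelian cover of $X$ into punctured copies of $\mathbb S^3$ and $D^2\times\mathbb R$. By the Mayer--Vietoris sequence, chosen lifts $\tilde S_i$ generate $H_2(X;\Lambda)$.

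The map $\iota_i(c)=\sum_{h\in H}(h\tilde S_i\cdot c)h$ on $H_1(X,*;\Lambda)$ is $\Lambda$-linear. The standard meridian of $O_i$ enters and leaves the $i$th ball once, and misses the other balls. So, up to a unit, $\iota_i(e_i)=t_i-1$, while $\iota_i(e_j)=0$ for $j\neq i$. The image of $\tilde S_i$ in $\Lambda$ is, up to sign,
\[
\sum_{h\in H}(\tilde S_i\cdot h\tilde C_1)h=\overline{\iota_i(\beta)},
\]
which is a unit multiple of $(t_i-1)\bar\beta_i$. Thus $N\cong\Lambda^\mu\oplus(\Lambda/\fa)m_1$. The longitude projects to $\beta$, so it equals $\beta+\xi m_1$ for some $\xi$, and we may take $\xi=0$ if $\beta=0$. Both the longitude and $\beta$ vanish in $N/IN=H_1(Y;\ZZ)$, so $\xi\in I$.

\smallskip
\emph{Step 2: the effect of a crossing change in $C$.} Suppose $O\cup C$ has a matrix. Draw a diagram in which the base paths descend directly from a point above the plane. As we travel along $C_k$, let $w$ be the product of the overpassing Wirtinger generators met so far, with the exponents $\pm1$ that express the current arc as the conjugate $w^{-1}(\text{meridian})w$. The current arc then represents $\pi(w)^{-1}m_k$ in $N$, and after a full circuit $w$ is a longitude.

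Suppose $C_k$ passes under $C_l$, possibly with $k=l$, at a crossing with exponent $\delta$. Let $w$ and $w'$ be the words with which the lower and upper strands arrive there, and call $h=\pi(w)\pi(w')^{-1}$ the \emph{label}. The crossing contributes the term $\delta hm_l$ to $\ell_k$.

At this crossing, relation (\ref{cross}) just identifies the two underpassing arcs. Changing the crossing therefore alters neither $N$, nor the elements of $N$ represented by the strands, nor any value $\pi(w)$. It removes the term $\delta hm_l$ from $\ell_k$ and adds the term $-\delta h^{-1}m_k$ to $\ell_l$. So, with suitable framings, it adds
\begin{equation}\label{change}
-\delta(hE_{kl}+h^{-1}E_{lk})
\end{equation}
to the matrix, where $E_{kl}$ is a matrix unit. Changing a framing adds an integer to a diagonal entry.

The label can be prescribed at will without moving $C$. Pull a finger of $O_i$ underneath the diagram to the crossing, and slide its tip between the two strands. The lower strand now passes under $O_i$ just before the crossing and just after it, while the upper strand has no new undercrossing. This isotopy multiplies $h$ by $t_i^{\pm1}$, and a half twist in the finger reverses the exponent.

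\smallskip
\emph{Step 3: reaching $A$.} Starting from Step 1, change crossings and framings so that $C$ becomes a split union of $\pm1$-framed unknots and $0$-framed Hopf links, corresponding to the blocks of $\epsilon(A)$. By Step 2, the result has a Hermitian matrix $A'$. Computing in $N/IN$ shows that $\epsilon(A')$ is the linking matrix of $C$, up to a sign fixed by orientation conventions. We may thus choose $C$ so that $\epsilon(A')=\epsilon(A)$. Then $A-A'$ is a sum of matrices of the form
\[
\pm\big((h-1)E_{kl}+(h^{-1}-1)E_{lk}\big),\qquad h\in H .
\]
Reidemeister moves provide a crossing of $C_k$ with $C_l$. By (\ref{change}), we can add any one of the displayed matrices by changing this crossing and then changing it back, using the labels $h$ and $1$ in the appropriate order. This does not alter the framed link $C$ in $\mathbb S^3$. In this way we reach the matrix $A$.

Surgery on $C$ now yields $\mathbb S^3$ and turns $O$ into a link $L$. The exterior of $L$ is obtained from $Y$ by attaching solid tori that kill the longitudes, and $\pi$ induces its abelianization map. Hence $M_A(L)=N/(\ell_1,\dots,\ell_r)$, with the stated $\phi_L$.
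\end{proof}

\section{A family of three-component links}\label{secthree}

In this section $\mu=3$. Write $x,y,z$ for $t_1,t_2,t_3$, and put
\[
\zeta=z-1,\qquad f=(2-z)(x+z-2),\qquad g=y-1+x^{-1}(z-1)(2-z).
\]
The two factors of $f$ add up to the unit $x$. Modulo these factors $g$ is congruent to $y-1$ and to $y+z-2$, respectively. So $f$ and $g$ have no common factor, and
\[
J=(f,g)=J_1\cap J_2=J_1J_2,
\]
where $J_1=(x+z-2,\,y+z-2)$ and $J_2=(z-2,\,y-1)$ are comaximal. The quotients $\Lambda/J_1=\ZZ[z^{\pm1},(2-z)^{-1}]$ and $\Lambda/J_2=\ZZ[\frac12,x^{\pm1}]$ are domains in which $\zeta\ne0$. Thus $\zeta$ is not a zero divisor modulo $J$.

Since $f\equiv x-1$ and $g\equiv y-1$ modulo $\zeta$, adding suitable multiples of $e_3$ to $e_1$ and $e_2$ gives a basis $b_1,b_2,b_3=e_3$ of $\Lambda^3$ on which $\phi$ takes the values $f,g,\zeta$. Let $\beta=gb_1-fb_2$. Its $e_1$ and $e_2$ coordinates are $g$ and $-f$. As $\sum(t_i-1)\beta_i=0$, the ideal in Proposition \ref{real} is
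\[
\fa=\big((x-1)\bar g,\ (y-1)\bar f\,\big).
\]

For $\lambda\in\Lambda$, let $M(\lambda)$ be the module with generators $b_1,b_2,b_3,m$ and relations
\[
\fa m=0,\qquad gb_1-fb_2+\lambda m=0 .
\]
Extend $\phi$ by $\phi(m)=0$, and let $B(\lambda)\subset M(\lambda)$ be its kernel. We compare these modules by multiplying $\lambda$ by units of quotient rings, a standard device in cancellation problems; compare \cite{W}.

\begin{lemma}\label{compare}
Let $\lambda,\lambda'\in\Lambda$, and let $\equiv$ denote congruence modulo $J+\fa$.
\begin{enumerate}[(i)]
\item If $\lambda'\equiv uw\lambda$, where $u$ is a unit modulo $J$ and $w$ is a unit modulo $\fa$, then $M(\lambda)\cong M(\lambda')$.
\item If $\zeta\lambda'\equiv\zeta\lambda$, then $B(\lambda)\cong B(\lambda')$.
\item If some isomorphism $M(\lambda)\to M(\lambda')$ respects $\phi$, then $\lambda'\equiv w\lambda$ for some $w$ that is a unit modulo $\fa$.
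\end{enumerate}
\end{lemma}

\begin{proof}
The submodule $\Lambda m$ is isomorphic to $\Lambda/\fa$. The quotient $M(\lambda)/\Lambda m$ is isomorphic to $J\oplus\Lambda$, with $b_1,b_2,b_3$ corresponding to $(f,0),(g,0),(0,1)$. So $\Lambda m$ is the torsion submodule. On the quotient, $\phi(j,v)=j+\zeta v$.

(i) Adding multiples of $m$ to $b_1$ and $b_2$ changes $\lambda$ by an arbitrary element of $J$, so only the class of $\lambda$ modulo $J+\fa$ matters. The substitution $m\mapsto wm$ gives $M(\lambda)\cong M(w\lambda)$. To handle $u$, choose $u'$ and $j_0=pf+qg$ with $uu'-j_0=1$. The formulas
\[
b_1\mapsto ub_1+fb_3,\quad b_2\mapsto ub_2+gb_3,\quad b_3\mapsto pb_1+qb_2+u'b_3,\quad m\mapsto m
\]
send $gb_1-fb_2+u\lambda m$ to $u(gb_1-fb_2+\lambda m)$, so they define a map $M(u\lambda)\to M(\lambda)$. It is bijective on torsion. On $J\oplus\Lambda$ it is $(j,v)\mapsto(uj+j_0v,\,j+u'v)$, with inverse $(j,v)\mapsto(u'j-j_0v,\,-j+uv)$. Hence it is an isomorphism.

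(ii) The Koszul complex of $(f,g,\zeta)$ is isomorphic to that of the regular sequence $(x-1,y-1,z-1)$. So the kernel of $\phi$ on $\Lambda^3$ is generated by $c_1=\zeta b_2-gb_3$, $c_2=fb_3-\zeta b_1$ and $\beta$, with the single relation $fc_1+gc_2+\zeta\beta=0$. After eliminating $\beta=-\lambda m$, we find that $B(\lambda)$ has generators $c_1,c_2,m$ and relations
\[
\fa m=0,\qquad fc_1+gc_2=\zeta\lambda m .
\]
As in (i), this module depends only on the class of $\zeta\lambda$ modulo $J+\fa$.

(iii) Let $F$ be such an isomorphism. Then $F(m)=wm$ for a unit $w$ modulo $\fa$. By Lemma \ref{ideal}, the induced automorphism of $J\oplus\Lambda$ has the form
\[
(j,v)\mapsto(uj+j_0v,\ sj+u'v),\qquad u,s,u'\in\Lambda,\quad j_0\in J .
\]
Its inverse has the same form, so $\delta=uu'-sj_0$ is a unit of $\Lambda$. Evaluating $\phi$ at $(0,1)$ gives $j_0+\zeta u'=\zeta$. Hence $u'-1\in J$, and so $u-\delta\in J$.

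For some $p,q\in\Lambda$ we have $F(b_1)=ub_1+sfb_3+pm$ and $F(b_2)=ub_2+sgb_3+qm$. Therefore
\[
0=F(gb_1-fb_2+\lambda m)=(-u\lambda'+gp-fq+w\lambda)m ,
\]
which gives $\lambda'\equiv\delta^{-1}w\lambda$.
\end{proof}

We now look for a multiplier that is permitted by (i) and (ii), but not by (iii). Let
\[
\alpha=1-(x-1)(y-1).
\]

\begin{lemma}\label{alpha}
The element $\alpha$ is a unit modulo $J$, and $\bar\alpha$ is a unit modulo $\fa$. Moreover, $J_1+\fa=J_1+(2\zeta^3)$ and $I\cdot(\alpha\bar\alpha-1)\subseteq J+\fa$.
\end{lemma}

\begin{proof}
Modulo $J_1$, both $x-1$ and $y-1$ equal $-\zeta$, so $\alpha=1-\zeta^2=xz$. Modulo $J_2$, $\alpha=\bar\alpha=1$. Thus $\alpha$ is a unit modulo $J$. It is also a unit modulo $(x-1)(y-1)$, hence modulo the product $(x-1)(y-1)J$, which is contained in $\bar\fa$. So $\bar\alpha$ is a unit modulo $\fa$.

Next, $J_1+\fa=J_1+\zeta\bar J_1\bar J_2$. The ideal $J_1+\bar J_2$ contains $z-1$ and $2z-1$, so it is $\Lambda$. Hence $J_1+\fa=J_1+\zeta\bar J_1$. Modulo $J_1$, both generators of $\bar J_1$ equal $x^{-1}+z^{-1}-2=2\zeta^2/(xz)$. This gives the formula for $J_1+\fa$.

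As $\alpha-xz\in J_1$ and $\bar\alpha-(xz)^{-1}\in\bar J_1$, we have $\alpha\bar\alpha-1\in J_1+\bar J_1$. Therefore $\zeta(\alpha\bar\alpha-1)$ lies in $J_1+\fa$. It also lies in $J_2$, and by comaximality $(J_1+\fa)\cap(J_2+\fa)=J+\fa$. The last assertion follows because $I=J+(\zeta)$.
\end{proof}

Consider the ring homomorphisms
\begin{align*}
&\psi_1:\Lambda\to\mathbb Q, && (x,y,z)\mapsto(1,1,2),\\
&\psi_2:\Lambda\to\mathbb F_2[z^{\pm1}], && (x,y,z)\mapsto(z,z,z),\\
&\psi_3:\Lambda\to\ZZ[\zeta]/(\zeta^3), && (x,y,z)\mapsto(1-\zeta,1-\zeta,1+\zeta).
\end{align*}
All three vanish on $J+\fa$: the first by inspection, and the others by the formula for $J_1+\fa$. They send $\alpha$ to $1$, $z^2$ and $1-\zeta^2$, respectively.

\begin{lemma}\label{nounit}
If $w$ is a unit modulo $\fa$ and $\psi_i(w)=\psi_i(\alpha)^k$ for $i=1,2,3$, then $k=0$.
\end{lemma}

\begin{proof}
Since $\fa\subseteq(x-1,y-1)$, the polynomial $w(1,1,z)$ is a unit $\pm z^n$. As $\psi_1(w)=1$, it equals $1$. So $w(x,x,z)=1+(x-1)v(x,z)$ for some Laurent polynomial $v$. The coefficient of $\zeta$ in $\psi_3(w)$ is $0$, so $v(1,1)=0$. Thus $w(x,x,z)-1$ lies in the square of the ideal $E=(x-1,z-1)$ of $\ZZ[x^{\pm1},z^{\pm1}]$. The involution acts as $-1$ on $E/E^2$, and hence trivially on $E^2/E^3$. It follows that
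\[
\psi_3(\bar w)=\psi_3(w)=(1-\zeta^2)^k .
\]

Now $\bar w$ is a unit modulo $\bar\fa\subseteq J_1$, so its image in $\Lambda/J_1$ is $\pm z^p(2-z)^q$ for some integers $p,q$. Applying $\psi_3$ gives
\[
\pm(1+\zeta)^p(1-\zeta)^q\equiv(1-\zeta^2)^k\pmod{\zeta^3}.
\]
The coefficients of $1$, $\zeta$ and $\zeta^2$ show in turn that the sign is $+$, that $p=q$, and that $p=k$. Hence $\psi_2(\bar w)=z^{2k}$. But $\psi_2$ commutes with the involution, so $\psi_2(\bar w)=\overline{\psi_2(w)}=z^{-2k}$. Therefore $k=0$.
\end{proof}

\begin{proposition}\label{family}
There are three-component links $L_0,L_1,\dots$ with isomorphic Alexander modules, isomorphic Alexander invariants and pairwise inequivalent link module sequences. Each has Alexander polynomial $0$, and the sequence of each is semilinearly equivalent to those of only finitely many others.
\end{proposition}

\begin{proof}
Let $\xi\in I$ be given by Proposition \ref{real}. Put $\eta=1+s(z+z^{-1}-2)$ and $\lambda_0=\xi+\eta$, where the integer $s$ is chosen so that $\psi_1(\lambda_0)\neq0$ and $\psi_2(\lambda_0)\neq0$. The first requirement excludes at most one value of $s$, and the second at most one parity. Since $\epsilon(\lambda_0)=1$, the element $\psi_3(\lambda_0)$ is a unit.

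Let $L_n$ be a link given by the admissible $1\times1$ matrix $(\eta+(\alpha\bar\alpha)^n-1)$. Its module sequence is that of $M(\lambda_n)$, where $\lambda_n=\lambda_0+(\alpha\bar\alpha)^n-1$. As $\lambda_0-1$ and $\zeta$ lie in $I$, Lemma \ref{alpha} gives
\[
\lambda_n\equiv\alpha^n\bar\alpha^n\lambda_0\quad\text{and}\quad\zeta\lambda_n\equiv\zeta\lambda_0\pmod{J+\fa}.
\]
By Lemma \ref{compare}, $M_A(L_n)\cong M_A(L_0)$ and $B(L_n)\cong B(L_0)$. These modules have ranks $2$ and $1$, so $\Delta_{L_n}=0$.

Suppose $L_n$ and $L_{n+k}$ have equivalent sequences, with $k\ge0$. By Lemma \ref{compare}(iii), and since $\bar\alpha$ is a unit modulo $\fa$, there is a unit $w$ modulo $\fa$ with
\[
\alpha^k\bar\alpha^k\lambda_n\equiv w\bar\alpha^k\lambda_n\pmod{J+\fa}.
\]
Each $\psi_i(\bar\alpha^k\lambda_n)$ is a unit multiple of $\psi_i(\lambda_0)$, so it can be cancelled. Lemma \ref{nounit} then gives $k=0$.

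A $\sigma$-semilinear equivalence between two of these sequences must have $\sigma(\fa)=\fa$, because $\fa$ is the annihilator of the torsion submodule. We claim that the group $\Sigma$ of automorphisms of $H$ preserving $\fa$ is finite. None of the prime factors $y-1$, $2-z$, $x+z-2$ of $(y-1)f$ divides $(x-1)g$, so $\fa$ lies in no prime of height one. It lies in $(x-1,y-1)$, and also in $(x-1,z-1)$ and $(y-1,z-1)$, since $\fa+(\zeta)=((x-1)(y-1),\zeta)$. These three ideals are therefore among the finitely many minimal primes of $\fa$, and a subgroup of finite index in $\Sigma$ preserves each of them. Considering the monomials congruent to $1$ modulo each, we see that this subgroup preserves $\langle x,y\rangle$, $\langle x,z\rangle$ and $\langle y,z\rangle$. It then preserves their pairwise intersections, so it has order at most $8$. This proves the claim.

If the sequence of $L_n$ is $\sigma$-semilinearly equivalent to those of both $L_p$ and $L_q$, then the last two are equivalent, so $p=q$. Each semilinear equivalence class thus contains at most $|\Sigma|$ of the links.
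\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

Only (a), (b) and (c) require proof. Write $\Gamma,B,Z$ for $\Gamma(L),B(L),Z(L)$, and $\Gamma',B',Z'$ for the corresponding objects of $L'$.

$(5\implies4)$: If the sequences are semilinearly equivalent, apply Proposition \ref{group}. Suppose instead that $L$ is exceptional. By Proposition \ref{exc}, $\pi$ embeds $Z$ in $H$, so $Z$ is countably infinite. Let $S\subseteq\Gamma$ be the preimage under $\pi$ of a set of coset representatives for $\pi(Z)$ in $H$. Then $S$ is closed under conjugation, and each element of $\Gamma$ is uniquely a product $sz$ with $s\in S$ and $z\in Z$. The projection $S\to\Gamma/Z$ is a bijection preserving conjugation, and $(sz)\triangleright(s'z')=(s\triangleright s')z$. So $U(L)$ is the product of the conjugation quandle of $\Gamma/Z$ with a countably infinite trivial quandle. The same description of $U(L')$ gives condition 4. (Compare the transversal argument for finite groups in \cite[Sec.~1]{Ma}.)

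$(4\implies5)$: Let $f:U(L)\to U(L')$ be an isomorphism. The permutations $x\mapsto x\triangleright y$ form the inner automorphism group $\Gamma/Z$. So, as in \cite[Sec.~2]{Ma}, $f(Z)=Z'$ and there is a group isomorphism $f_*:\Gamma/Z\to\Gamma'/Z'$ with $f_*(yZ)=f(y)Z'$.

The images under $f$ of the arcs of a diagram of $L$ satisfy the Wirtinger relations. Since $\Gamma'$ is metabelian, $a\mapsto f(a)$ extends to a homomorphism $\Phi:\Gamma\to\Gamma'$. It lifts $f_*$, so $\Phi(Z)\subseteq Z'$. In the same way, $f^{-1}$ gives a homomorphism $\Psi:\Gamma'\to\Gamma$ that lifts $f_*^{-1}$. Then $\Psi\Phi(x)=x\chi(x)$ for a homomorphism $\chi:\Gamma\to Z$. As $Z$ is abelian, $\chi$ is trivial on $B$. In particular, $\Phi$ maps $B$ injectively into $B'$.

If both links are exceptional, $f_*$ gives condition 5. If neither is, then $Z\subseteq B$, so $\chi$ is trivial on $Z$ and $\Psi\Phi$ has inverse $x\mapsto x\chi(x)^{-1}$. Likewise $\Phi\Psi$ is an automorphism. So $\Phi$ is an isomorphism, and Proposition \ref{group} gives condition 5.

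Finally, suppose $L'$ is exceptional and $L$ is not. Then $\Phi$ maps $Z\subseteq B$ injectively into $Z'\cap B'$, which is trivial by Proposition \ref{exc}. So $Z$ is trivial, although $f(Z)=Z'$ is not. This case cannot occur, and by symmetry neither can the reverse. This proves (a).

(b): Assume condition 6. If $\Delta_L\ne0$, as is always true for knots, then $B$ and $B'$ are the torsion submodules of the Alexander modules. An isomorphism $M_A(L)\to M_A(L')$ then induces an automorphism of $I$, which is multiplication by a unit by Lemma \ref{ideal}. Dividing the isomorphism by this unit gives an equivalence.

Now suppose $\mu=2$ and $\Delta_L=0$. Choose $a_i\in M_A(L)$ with $\phi_L(a_i)=t_i-1$, and put $c=(1-t_2)a_1+(t_1-1)a_2\in B$. The relations between $t_1-1$ and $t_2-1$ are generated by $(1-t_2,t_1-1)$, so
\begin{equation}\label{push}
M_A(L)\cong(\Lambda\oplus\Lambda\oplus B)/\Lambda\cdot(1-t_2,\,t_1-1,\,-c).
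\end{equation}
Reducing modulo $I$ gives $\ZZ^2\cong\ZZ^2\oplus B/(IB+\Lambda c)$. Hence $c$ generates $B/IB$. This cyclic group is infinite, for if $nB\subseteq IB$ with $n\neq0$, the determinant trick would give a nonzero annihilator of $B$.

Define $a_i'$ and $c'$ similarly for $L'$. After a change of sign if necessary, an isomorphism $B\to B'$ sends $c$ to $c'+(1-t_2)b_1+(t_1-1)b_2$ for some $b_1,b_2\in B'$. Replacing $a_i'$ by $a_i'+b_i$, we may assume it sends $c$ to $c'$. By (\ref{push}), it extends to an equivalence.

(c): The links of Proposition \ref{family} have Alexander polynomial $0$, so by Proposition \ref{exc} they are not exceptional. Infinitely many of them are pairwise semilinearly inequivalent. By (a), their total quandles are pairwise non-isomorphic. \qed

\medskip
The first assertion of Corollary \ref{cor} follows from (a) and Propositions \ref{group} and \ref{exc}. For the second, suppose $U(L)\cong U(L')$ and $\Gamma$ is not abelian. Then $\Gamma'$ is not abelian either. The first alternative of condition 5 includes equality of the numbers of components. In the second alternative, $Z$ and $Z'$ are infinite cyclic, so for both links the number of components is one more than the rank of the abelianization of $\Gamma/Z\cong\Gamma'/Z'$.

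\section{Counterexamples}\label{seccoun}

The unknot and the Hopf link have countably infinite abelian groups, so their total quandles are isomorphic. Thus the exceptional alternative in condition 5 cannot be omitted. It is also needed when both links are knots. To show this, we replace the action in a semidirect product by a power of itself, as in Baumslag's examples \cite{Ba}.

Let $p\in\Lambda_1=\ZZ[t^{\pm1}]$ be the product of the $10$th and $110$th cyclotomic polynomials, and let $\fm=(11,t-2)$. Modulo $11$, each factor of $p$ has roots $2,6,7,8$; in particular $p\in\fm^2$. The module $X=\fm/(p)$ has finite index in $\Lambda_1/(p)$, so it is free abelian of rank $44$. On it, $t$ acts by a matrix $\theta$ of order $110$, with $\det(1-\theta)=p(1)=1$.

The $r$-eigenspace of $\theta$ modulo $11$ has the same dimension as $X/(11,t-r)X$. For $r=2$ this is $\dim\fm/\fm^2=2$. For $r=6,7,8$ it is $1$, since $X$ agrees with $\Lambda_1/(p)$ locally at $(11,t-r)$. Let $\Theta=\theta\oplus(\theta^T)^{-1}$. As $2\cdot6\equiv7\cdot8\equiv1$, the eigenspaces of $\Theta^{\pm1}$ modulo $11$ have dimension $3$ for $r=2,6$ and dimension $2$ for $r=7,8$. The $8$-eigenspace of $\Theta^3$ has dimension at least $3$. So $\Theta^3$ is conjugate to neither $\Theta$ nor $\Theta^{-1}$ over $\ZZ$.

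Apply Proposition \ref{real} with $\mu=1$, $\beta=0$ and
\[
A=\begin{pmatrix}0&P\\ \bar P^T&0\end{pmatrix},\qquad P=(1-\theta)^{-1}(t-\theta).
\]
We obtain a knot $K$ with $\Gamma(K)=\ZZ^{88}\rtimes_\Theta\ZZ$. The matrix $\theta^3$ also has characteristic polynomial $p$, so it gives a knot $K'$ with $\Gamma(K')=\ZZ^{88}\rtimes_{\Theta^3}\ZZ$. In both groups the center is $110\ZZ$, and the quotient by the center is $\ZZ^{88}\rtimes\langle\Theta\rangle$. By Theorem \ref{main}(a), $U(K)\cong U(K')$. But a semilinear equivalence would conjugate $\Theta^3$ to $\Theta^{\pm1}$, so none exists.

\section{Theorem \ref{allmu}}\label{secall}

First let $\mu=2$, and write $x,y$ for $t_1,t_2$. For $n\ge0$ put
\[
g=y+1-x^4,\qquad f_n=(x-1)(2-x)(x+1)^n,\qquad d=(2-x)(2-x^{-1}).
\]
The elements $x\pm1$ divide $x^4-1$, so they are units modulo $g$, and hence also modulo $\bar g$. Thus $(f_n,g)$ is the ideal $J=(x-2,y-15)$ for every $n$. Apply Proposition \ref{real} to $\beta=(1-y)e_1+(x-1)e_2$ and the admissible matrix
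\[
\begin{pmatrix}0&1&0\\ 1&d\bar f_nf_n&d\bar f_ng\\ 0&d\bar gf_n&d\bar gg\end{pmatrix},
\]
and call the resulting link $L_n$. Here $\fa=((x-1)(y-1))$. Since $\xi\in I$, we can remove it from (\ref{long}) by adding multiples of $m_1$ to $e_1$ and $e_2$. Then $\ell_1=\ell_2=0$ say that $m_2=-\beta$ and $m_1=-d\bar f_n\tau_n$, where $\tau_n=gm_3-f_n\beta$. Therefore
\[
M_A(L_n)=(\Lambda e_1\oplus\Lambda e_2\oplus\Lambda m_3)/\fb\tau_n,\qquad B(L_n)=(\Lambda\beta\oplus\Lambda m_3)/\fb\tau_n,
\]
where $\fb=d\cdot((x-1)(y-1)\bar f_n,\bar g)=d\cdot((y-1)(2x-1),\bar g)$ is independent of $n$.

The coordinates of $\tau_n$ are $((y-1)f_n,(1-x)f_n,g)$. The last two generate $J$, which contains the first. Elementary changes of basis therefore turn the first coordinate into $x-2$, and then the second into $0$. So all the modules $M_A(L_n)$ are isomorphic.

The torsion submodule of $B(L_n)$ is $\Lambda\tau_n\cong\Lambda/\fb$. The quotient is isomorphic to $J$, through $\beta\mapsto g$ and $m_3\mapsto f_n$. Suppose $F:B(L_{n+k})\to B(L_n)$ is an isomorphism, with $k\ge0$. By Lemma \ref{ideal}, it acts on $J$ by a unit $\delta$. Modulo torsion, then, $F(\beta)=\delta\beta$ and $F(m_3)=\delta(x+1)^km_3$. Hence $F(\tau_{n+k})=w\tau_n$ with $w\equiv\delta(x+1)^k$ modulo $J$. But $w$ is a unit modulo $\fb\subseteq(x-2)$, so $w(2,y)$ has the form $\pm2^iy^j$. Evaluating at $(2,15)$ shows that $3^k$ lies in the multiplicative group generated by $-1$, $2$ and $15$. So $k=0$, which proves the theorem for $\mu=2$.

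The case $\mu=3$ follows from Proposition \ref{family}. It remains to pass from $\mu$ to $\mu+2$. Let $L^+$ be the split union of $L$ with a Hopf link, whose variables we call $s$ and $t$. Let $E$ be the ideal $(s-1,t-1)$ of $\Lambda_{\mu+2}$. By (\ref{cross}),
\[
M_A(L^+)=M_A(L)[s^{\pm1},t^{\pm1}]\oplus E,
\]
and $\phi_{L^+}$ is given by $\phi_L$ on the first summand and inclusion on the second. So $M_A(L)$ determines $M_A(L^+)$.

If a linear map $E\to M_A(L')[s^{\pm1},t^{\pm1}]$ sends $s-1$ to $v$ and $t-1$ to $v'$, then $(t-1)v=(s-1)v'$. Setting $s=1$ shows that $s-1$ divides $v$, and similarly $t-1$ divides $v'$. It follows that after reduction modulo $E$, an equivalence between the sequences of $L^+$ and $(L')^+$ preserves the second summands, and so does its inverse. Dividing out those summands gives an equivalence between the sequences of $L$ and $L'$. Thus $L\mapsto L^+$ carries a family with the required properties to another such family. \qed

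\section{Conclusion}\label{secconc}

Three questions are left open by these results.

1. Theorem \ref{allmu} covers every $\mu\geq2$, but we have proven Theorem \ref{main}(c) only for $\mu=3$. The split unions of Sec.~\ref{secall} give no control over the Alexander invariants. Are there similar families for every $\mu\ge4$?

2. The proof of Theorem \ref{main}(b) shows that $B(L)$ alone determines the sequence of a two-component link with $\Delta_L=0$. Is the same true for all two-component links?

3. Our links are specified by surgery, and we have made no attempt to keep their diagrams small. What is the least crossing number at which condition 6 of Theorem \ref{main} fails to imply condition 3?

\end{document}
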